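# Two-Way One-Counter Nets over Bounded Languages: Tight Complexity and Semilinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-way one-counter net (2-OCN) is a two-way finite automaton with one nonnegative counter and no zero tests. Almagor, Cadilhac and Yeshurun proved that emptiness of 2-OCNs over bounded languages is decidable, with an Ackermannian upper bound. They conjectured that bounded 2-OCN languages are semilinear, are recognized by sweeping machines, and have a decidable inclusion problem.

We determine the exact complexity and prove these three conjectures. Over a bounded language $w_1^*\cdots w_k^*$, emptiness, universality, inclusion and equivalence of 2-OCNs are all **coNP-complete**, even when the words are part of the input and counter updates are in binary. The upper bounds come from a single algorithm. It decides whether $w_1^{n_1}\cdots w_k^{n_k}$ is accepted using polynomially many operations of linear arithmetic, however large the $n_i$ are. From it we obtain, in polynomial time, existential Presburger formulas for both the accepted and the rejected exponents. Finally, we show that the restriction to one counter is sharp: with two counters, emptiness is undecidable over a one-letter alphabet.

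## 1 Introduction

A *two-way one-counter net* moves a head in both directions over its input and updates a counter at every step. The counter influences the computation in only one way: a step that would make it negative cannot be taken. The model goes back to Miyano [13] and Chan [5], and its emptiness problem is undecidable even for deterministic machines [5].

Almagor, Cadilhac and Yeshurun [2, Theorem 5] recovered decidability by restricting the input to a *bounded language* $a_1^*\cdots a_k^*$. They reduce the problem to reachability in vector addition systems with states (VASS) of unbounded dimension, which gives an Ackermannian upper bound. Their reduction also shows that the lengths of the accepted words form a semilinear set [2, Theorem 9]. It does not describe the accepted tuples of exponents, and it gives no procedure for inclusion.

One obstacle to a direct analysis is that the best strategy of a 2-OCN may change in the middle of a block of equal letters.

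▶ **Example 1.** On input $a^nb^{n'}$ with $n\ge1$, a 2-OCN first adds $n$ to its counter. From the last $a$ it walks some distance into the $b$'s, paying 2 per step. It then walks back, earning 3 per step. The largest value it can return with is $n+\min(\lfloor n/2\rfloor,n')$. The optimal turning point is thus dictated either by the end of the block or by the counter.

We show that this behavior is typical. Optimal counter values can always be computed by additions, comparisons, and multiplications and divisions by constants. The main work is to show that polynomially many such operations suffice.

**Related Work.** Bounded languages are known to be semilinear for deterministic 2-OCNs [13] and for *sweeping* 2-OCNs, which turn only at the end-markers [2, Theorem 14]. We know of no improvement on the Ackermannian bound of [2] for general 2-OCNs. Even for one-way nets over a single letter, universality with binary updates was left between coNP and $\mathrm{coNP}^{\mathrm{NP}}$ in [1].

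Inside one block, a 2-OCN is a two-dimensional VASS in which one coordinate, the head position, has a ceiling. Ceilings of a similar kind are studied in [3]. Storing the distance to the ceiling gives a geometrically two-dimensional VASS, and Fu, Yang and Zheng [7] showed that such systems are captured by linear path schemes. This suggests another route to semilinearity, but with binary updates those schemes can be exponentially long.

The closest technical precedent is the NP upper bound of Mazowiecki, Sinclair-Banks and Węgrzycki [11] for coverability in two-dimensional VASS with one unary counter. Our Lemmas 4 and 5 adapt their cycle replacement and reshuffling to the presence of a ceiling. Chistikov et al. [6] combine almost extremal loop exponents with a pruned dynamic program for reachability in a single unary two-dimensional path scheme. Our Proposition 6 has the same outline, with different exchange and pruning arguments. Ignoring the counter after a positive loop is an idea taken from [2].

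**Contribution and Paper Organization.** In Section 3.1 we give the membership algorithm and derive the Presburger formulas (Theorem 3). In Section 3.2 we lower the complexity of emptiness over bounded languages from Ackermannian to coNP-complete, and obtain the same bound for universality, inclusion and equivalence (Theorem 8). In Section 3.3 we show undecidability for two counters. In Section 4 we settle the conjectures of [2] on semilinearity and sweeping. Section 5 lists some remaining questions. The central argument, the proof of Proposition 6, is outlined in Section 3.1 and given in full in Appendix A.

## 2 Preliminaries

**Two-Way OCNs.** We use the model of [2]. A *2-OCN* is a tuple $\mathcal A=\langle Q,\Sigma,\Delta,q_{\rm init},q_{\rm acc}\rangle$ with a finite transition set
$$\Delta\subseteq Q\times(\Sigma\cup\{\vdash,\dashv\})\times\mathbb Z\times\{-1,1\}\times Q.$$
On input $w$ the tape holds $\vdash w\dashv$, and the head never leaves it. A transition $(q,a,e,h,q')$ applies in state $q$ on symbol $a$. It adds the *effect* $e$ to the counter, moves the head by the *shift* $h$, and enters $q'$. Effects are written in binary, and the counter must stay nonnegative along a run.

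The word $w$ belongs to $L(\mathcal A)$ if some run reaches $q_{\rm acc}$ from state $q_{\rm init}$ on $\vdash$ with counter 0. We often use *monotonicity*: a run can be replayed from any larger counter value.

**Bounded Languages and Presburger Arithmetic.** Let $\mathbf w=(w_1,\dots,w_k)$ be a tuple of nonempty words. For $\mathbf n\in\mathbb N^k$ write $\mathbf w^{\mathbf n}=w_1^{n_1}\cdots w_k^{n_k}$, and put
$$\mathbf w^*=w_1^*\cdots w_k^*,\qquad \mathrm{Exp}(\mathcal A,\mathbf w)=\{\mathbf n\in\mathbb N^k\mid \mathbf w^{\mathbf n}\in L(\mathcal A)\}.$$

An *existential Presburger formula* is an existentially quantified Boolean combination of linear inequalities over the integers, with coefficients in binary. If such a formula is satisfiable, it has a solution of polynomial bit length, so satisfiability is in NP [4]. Subsets of $\mathbb N^k$ defined by Presburger formulas are effectively semilinear [9].

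**Presburger Algorithms.** A *Presburger algorithm* is a deterministic Turing machine with additional integer registers. It accesses them only through the instructions
$$r\leftarrow a,\qquad r\leftarrow r'+r'',\qquad r\leftarrow a\cdot r',\qquad r\leftarrow\lfloor r'/a\rfloor\ \ (a\neq0),\qquad \text{test } r\le r'.$$
The machine writes the register names in unary and the constant $a\in\mathbb Z$ in binary on a tape, and the instruction then takes one step. An input consists of a string $I$ on the tape and at most $|I|$ natural numbers in registers. The algorithm is *polynomial* if its number of steps is bounded by a polynomial in $|I|$ alone.

▶ **Lemma 2.** *Fix a polynomial Presburger algorithm that accepts or rejects each input $(I,\mathbf n)$.*

1. *Its verdict is computable in polynomial time from $I$ and the binary encoding of $\mathbf n$.*
2. *From $I$ one can compute in polynomial time two existential Presburger formulas, defining the accepted and the rejected tuples $\mathbf n$.*

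The proof is a variation on the Cook–Levin construction and is given in Appendix B.

## 3 Membership, Emptiness and Inclusion over Bounded Languages

### 3.1 Membership with Binary Exponents is Polytime

▶ **Theorem 3.** *There is a polynomial Presburger algorithm that, given $\mathcal A$ and $\mathbf w$ on its tape and $\mathbf n$ in registers, decides whether $\mathbf w^{\mathbf n}\in L(\mathcal A)$. Consequently:*

1. *this question is decidable in polynomial time when $\mathbf n$ is written in binary;*
2. *existential Presburger formulas for $\mathrm{Exp}(\mathcal A,\mathbf w)$ and for its complement in $\mathbb N^k$ are computable in polynomial time.*

The two consequences follow from Lemma 2. The rest of this subsection constructs the algorithm.

#### The Algorithm – Intuitive Overview

We treat each block $w_i^{n_i}$ as a strip on which the available moves do not depend on the position. Only polynomially many positions lie near the ends of the blocks, and we handle these explicitly. An excursion between such positions can be rearranged into pieces with polynomially many loops (Lemma 5). We find the best such piece without enumerating all of them (Proposition 6), and then combine the pieces by a Bellman–Ford iteration.

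#### Strips and Flat Runs

A *strip graph* $G=\langle S,E\rangle$ has a finite set of states and finitely many edges $(s,e,h,s')$, with effect $e\in\mathbb Z$ and shift $h\in\{-1,0,1\}$. Paths may be empty. A *cycle* is a nonempty path that ends in its first state. For a path $\pi$ we define:

- its length $|\pi|$, total shift $\mathrm{sh}(\pi)$ and total effect $\mathrm{eff}(\pi)$;
- its *span* $\mathrm{span}(\pi)=\{\mathrm{sh}(\rho)\mid\rho\text{ a prefix of }\pi\}$, an interval containing 0;
- its *guard* $\mathrm{grd}(\pi)=\max\{-\mathrm{eff}(\rho)\mid\rho\text{ a prefix of }\pi\}\ge0$.

Fix a *width* $n\in\mathbb N$. A *node* is a pair of a state and a position $p\in[0,n]$. The *depth* of the position, and of the node, is $\min(p,n-p)$. The path $\pi$ is a *run* from position $p$ and counter $c$ if $(p,c)$ lies in
$$\mathrm{En}(\pi)=\{(p,c)\mid p+\mathrm{span}(\pi)\subseteq[0,n],\ c\ge\mathrm{grd}(\pi)\}.$$
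This set is a product of two intervals. Hence a positive power of a cycle can be executed if and only if its first and last iterations can.

The *signature* of a path consists of its first state, last state, length, shift and span. The signature of a concatenation is determined by those of its factors. A path $\pi'$ *dominates* $\pi$ if they have the same signature, $\mathrm{grd}(\pi')\le\mathrm{grd}(\pi)$ and $\mathrm{eff}(\pi')\ge\mathrm{eff}(\pi)$. Replacing a factor of a run by a dominating path gives a run to the same node, with a final counter that is no smaller.

▶ **Lemma 4.** *Given $G$, and $\ell$ in unary, one can compute in polynomial time a set $\Pi_\ell$ of paths of length at most $\ell$ such that every path of length at most $\ell$ is dominated by a member of $\Pi_\ell$.*

**Proof.** There are polynomially many signatures $\tau$ of length at most $\ell$. For each we compute, whenever they exist, a path $\lambda_\tau$ of minimal guard, and a path $\mu_\tau$ of maximal effect among those of guard 0.

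This is done by induction on the length. For an edge $t$ we have $\mathrm{grd}(t\pi)=\max(0,\mathrm{grd}(\pi)-\mathrm{eff}(t))$, so $\lambda_\tau$ can be chosen of the form $t\lambda_{\tau'}$. The path $\pi t$ has guard 0 exactly when $\pi$ has guard 0 and $\mathrm{eff}(\pi t)\ge0$, so $\mu_\tau$ can be chosen of the form $\mu_{\tau'}t$. Let $\Pi_\ell$ consist of all paths $\lambda_\tau\mu_{\tau'}$ of length at most $\ell$.

Given $\pi$, write $\pi=\pi_1\pi_2$ with $\mathrm{eff}(\pi_1)=-\mathrm{grd}(\pi)$. Then $\mathrm{grd}(\pi_1)=\mathrm{grd}(\pi)$ and $\mathrm{grd}(\pi_2)=0$. If $\tau,\tau'$ are the signatures of $\pi_1,\pi_2$, then
$$\mathrm{grd}(\lambda_\tau\mu_{\tau'})=\mathrm{grd}(\lambda_\tau)\le\mathrm{grd}(\pi),\qquad 
\mathrm{eff}(\lambda_\tau\mu_{\tau'})\ge-\mathrm{grd}(\lambda_\tau)+\mathrm{eff}(\pi_2)\ge\mathrm{eff}(\pi).$$
So $\lambda_\tau\mu_{\tau'}$ dominates $\pi$. ◀

A run is *$m$-flat* if its path can be written as
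$$\alpha_0\beta_1^{x_1}\alpha_1\cdots\beta_t^{x_t}\alpha_t,\qquad |\alpha_0\beta_1\alpha_1\cdots\beta_t\alpha_t|\le m,$$
where the $\beta_i$ are cycles and $x_i\ge1$. It is a *moving* $m$-flat run if moreover every $\beta_i$ has nonzero shift.

Let $N=|S|$, let $\mathcal C$ be the set of cycles in $\Pi_N$, and put $m_G=2N(|\mathcal C|+1)$. This number is polynomial in the size of $G$. Call a node *shallow* if its depth is less than $2N$.

▶ **Lemma 5.** *Every run between shallow nodes can be replaced by a concatenation of $m_G$-flat runs between shallow nodes. The new run has the same first node, initial counter and last node, and its final counter is no smaller.*

**Proof.** Consider factorizations of runs into *pieces*. A piece is either a single edge, of weight 2, or a power $\beta^x$ with $\beta\in\mathcal C$ and $x\ge1$, of weight 1. We use induction on the total weight. A *joint* is a node between two consecutive pieces.

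If some joint is shallow, we split the run there and use the induction hypothesis on both parts, together with monotonicity. If $N$ consecutive pieces are edges, they contain a cycle of length at most $N$. Replacing it by a dominating member of $\mathcal C$ lowers the weight. So assume that neither case occurs.

Suppose that two pieces are powers of the same cycle, so that the run has a factor $\beta^x\pi\beta^y$. All joints have depth at least $2N$, and all cycles in $\mathcal C$ have length at most $N$. Therefore every position along $\pi$ has depth at least $N$. Replace the factor by
$$\beta^{x+1}\pi\beta^{y-1}\ \text{ if }\mathrm{eff}(\beta)\ge0,\qquad\qquad \beta^{x-1}\pi\beta^{y+1}\ \text{ otherwise}.$$

The path $\pi$ is displaced by at most $N$ positions, and its counter values do not decrease. The added iteration of $\beta$ starts or ends at a former joint, so it stays in the strip. It starts with a counter at least as large as the adjacent original iteration did. All other steps are unchanged. We thus obtain a run with the same endpoints and the same final counter.

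Repeat this transfer until an exponent vanishes or a joint becomes shallow. In either case the induction hypothesis applies as above.

In the remaining case there are at most $|\mathcal C|$ powers and fewer than $N$ consecutive edges, so the run is $m_G$-flat. ◀

#### Optimizing over Flat Runs

In the next two statements, $G$, a number $m\ge1$ in unary, and the states of nodes $u,v$ are given on the tape. The width, the positions of $u,v$ and the initial counter $c$ are given in registers.

▶ **Proposition 6.** *Suppose that $v$ has depth at most $m$. A polynomial Presburger algorithm computes a value $f\in\mathbb N\cup\{-\infty\}$ such that:*

1. *every moving $m$-flat run from $(u,c)$ to $v$ ends with counter at most $f$;*
2. *if $f\ne-\infty$, some run from $(u,c)$ to $v$ ends with counter $f$.*

We outline the idea here; the complete proof is in Appendix A. Two consecutive loops can trade iterations without changing the later positions. In an optimal run every profitable trade is blocked. So the run changes loops only near an end of the strip, or where the counter barely suffices to continue. This leaves polynomially many choices for each exponent, but still exponentially many in total.

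The trade gives more information. Along consecutive loop changes forced by the counter, the *slopes* $\mathrm{eff}(\beta)/\mathrm{sh}(\beta)$ keep their sign and grow in absolute value. Suppose they are positive. A run that makes the same loop change much further to the left can then catch up on steeper loops and finish with a larger counter. Therefore a dynamic program needs to retain only polynomially many leftmost and rightmost positions in each residue class.

We next allow cycles of shift zero, and also the counter value $\infty$. A run from counter $\infty$ is any path that stays in the strip, and it ends with counter $\infty$. There are no runs from counter $-\infty$. Let $\mathrm{opt}(u,c,v)$ be the supremum of the final counters of runs from $(u,c)$ to $v$, with $\sup\emptyset=-\infty$. Define $\mathrm{flat}_m(u,c,v)$ in the same way for $m$-flat runs. Infinite values are stored as flags on the tape.

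▶ **Lemma 7.** *Suppose that $v$ has depth at most $m$ and $c\in\mathbb N\cup\{\pm\infty\}$. A polynomial Presburger algorithm computes a value $f$ with*
$$\mathrm{flat}_m(u,c,v)\le f\le\mathrm{opt}(u,c,v).$$

**Proof.** For $c=-\infty$ return $-\infty$. Let $\bar G$ be a copy of $G$ with all effects set to 0. Powers of cycles of shift zero can be deleted from any run of $\bar G$. So for $c=\infty$ we apply Proposition 6 to $\bar G$ with counter 0. We return $\infty$ if it finds a run and $-\infty$ otherwise.

Let $c$ be finite. A *pump* is a cycle in $\Pi_m$ with shift zero and positive effect. Form $\hat G$ from the disjoint union of $G$ and $\bar G$ as follows: for each pump at a state $s$, add a fresh path from $s$ to its copy $\bar s$ that carries the same effects and shifts as the pump.

Apply Proposition 6 to $\hat G$, from $(u,c)$ to $\bar v$. If it finds a run, return $\infty$. This is correct, since in $G$ the corresponding pump can be repeated arbitrarily often before continuing to $v$.

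Otherwise return the value of Proposition 6 for $G$, from $(u,c)$ to $v$. To check the lower bound, take an $m$-flat run. By Lemma 4 we may assume that its cycles lie in $\Pi_m$. Delete all powers of cycles with shift zero and nonpositive effect; this does not lower the final counter. If a pump remained, we could cross to $\bar G$ at the first one and omit all later ones. That would be a moving $m$-flat run of $\hat G$ to $\bar v$, which does not exist. Hence the run is now moving, and Proposition 6 bounds its final counter. ◀

#### Combining the Blocks

**Proof of Theorem 3.** Add transitions of effect 0 that move the head back to $\vdash$ in state $q_{\rm acc}$. Acceptance then means reaching $u_{\rm acc}=(q_{\rm acc},\vdash)$ from $u_{\rm init}=(q_{\rm init},\vdash)$ with initial counter 0. The algorithm first tests which $n_i$ are zero and discards those blocks.

For each remaining block, define a strip graph $G_i$ with states $Q\times[1,|w_i|]$. A transition $(q,a,e,h,q')$, where $a$ is the $j$-th letter of $w_i$, gives the edge
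$$((q,j),\,e,\,h',\,(q',j')),\qquad\text{where } j+h=j'+h'|w_i|.$$
Number the copies of $w_i$ from 0 to $n_i-1$. The runs of $\mathcal A$ inside the block are then exactly the runs of $G_i$ with width $n_i-1$.

A *portal* is a shallow node of some $G_i$, or a state of $\mathcal A$ paired with an end-marker. The number $V$ of portals is polynomial, and they can be listed using subtractions and comparisons. A *hop* is one of the following:

- an $m_{G_i}$-flat run between shallow nodes of some $G_i$;
- a single step of $\mathcal A$ whose two cells do not lie in a common block.

Both kinds connect portals. By Lemma 5, every run between portals can be replaced by a sequence of hops without lowering the final counter.

Let $\mathrm{Opt}(u,c,v)$ be defined like $\mathrm{opt}$, but for runs of $\mathcal A$ on the whole tape. Using Lemma 7 and inspecting single steps, we can compute for portals $u,v$ a value $f(u,c,v)\le\mathrm{Opt}(u,c,v)$ that bounds the final counter of every hop from $(u,c)$ to $v$.

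Given $(u,c)$, put $b_0(u)=c$ and $b_0(v)=-\infty$ for $v\ne u$. Define
$$b_{r+1}(v)=\max\Big(b_r(v),\ \max_{v'}f(v',b_r(v'),v)\Big),\qquad F(u,c,v)=b_V(v).$$
By induction and monotonicity, $F(u,c,v)$ bounds the final counter of every sequence of at most $V$ hops from $(u,c)$ to $v$. Likewise $F(u,c,v)\le\mathrm{Opt}(u,c,v)$. For infinite values this uses that a run from counter $\infty$ can be executed from every sufficiently large finite counter.

The algorithm accepts if one of the following holds:

1. $F(u_{\rm init},0,u_{\rm acc})\ge0$.
2. There is a portal $u$ with $F(u,\infty,u_{\rm acc})=\infty$ such that $c=F(u_{\rm init},0,u)$ satisfies either $c=\infty$, or $c\in\mathbb N$ and $F(u,c,u)>c$.

This takes polynomially many calls to Lemma 7. Condition 1 gives an accepting run. Under condition 2, arbitrarily large counter values are reachable at $u$, and a sufficiently large one leads to acceptance.

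Conversely, suppose the word is accepted, and take a shortest accepting sequence of hops. If no portal repeats, condition 1 holds. Otherwise the first repetition, of a portal $u$ with counters $c_1$ and then $c_2$, occurs within $V$ hops. We have $c_2>c_1$, since otherwise the hops in between could be deleted.

Now $c=F(u_{\rm init},0,u)\ge c_1$. If $c$ is finite, replaying those hops from $c$ shows $F(u,c,u)>c$. With counter $\infty$, all repetitions can be removed from the rest of the sequence, so $F(u,\infty,u_{\rm acc})=\infty$. Thus condition 2 holds. ◀

### 3.2 Emptiness and Inclusion are coNP-Complete

▶ **Theorem 8.** *Given 2-OCNs $\mathcal A,\mathcal B$ and a tuple of words $\mathbf w$, each of the following problems is coNP-complete:*

- *emptiness: $L(\mathcal A)\cap\mathbf w^*=\emptyset$;*
- *universality: $\mathbf w^*\subseteq L(\mathcal A)$;*
- *inclusion: $L(\mathcal A)\cap\mathbf w^*\subseteq L(\mathcal B)$;*
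- *equivalence: $L(\mathcal A)\cap\mathbf w^*=L(\mathcal B)\cap\mathbf w^*$.*

*More generally, it is NP-complete to decide whether a given Boolean combination of any number of 2-OCN languages meets $\mathbf w^*$. If it does, it contains a word of $\mathbf w^*$ of at most exponential length.*

**Proof.** Taking preimages under $\mathbf n\mapsto\mathbf w^{\mathbf n}$ commutes with Boolean operations, whether or not this map is injective. Push all negations down to the individual languages and substitute the formulas of Theorem 3. The result is an existential Presburger formula of polynomial size. This proves the upper bounds and the length bound.

Hardness holds without the counter and over one letter, by the classical encoding with primes [14, 8], which we recall. Given a 3-CNF formula, let $a^n$ represent the assignment in which the $i$-th variable is true exactly when the $i$-th prime divides $n$. A deterministic automaton of polynomial size evaluates each clause in one round trip, by counting modulo a product of three primes.

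If it accepts the satisfying assignments, its language is empty exactly when the formula is unsatisfiable. If it accepts the others, its language is $a^*$ exactly when the formula is unsatisfiable. Emptiness is a special case of both inclusion and equivalence. ◀

Some restriction on the inputs is necessary for inclusion, which is undecidable already for one-way nets [10]. Theorem 8 also closes the gap in [1] mentioned in the introduction.

▶ **Corollary 9.** *Universality of one-way OCNs over a single letter, with binary updates, is coNP-complete.*

**Proof.** The upper bound is a special case of Theorem 8. Hardness holds already for unary NFAs [14]. ◀

### 3.3 Emptiness with Two Counters is Undecidable

Consider the same model with effects in $\mathbb Z^2$, where both counters must stay nonnegative. Chan [5] showed that such machines with sufficiently many counters capture nondeterministic logarithmic space. We show that two counters already rule out any analogue of Theorem 8. The proof combines Minsky's prime encoding [12] with the standard devices of weak multiplication and complementary counters.

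▶ **Theorem 10.** *Emptiness of two-way two-counter nets over a one-letter alphabet is undecidable.*

**Proof.** We reduce from the halting problem for two-counter machines with zero tests, started with both counters zero [12]. Let the input be $a^{\ell-1}$, so that the end-markers are $\ell$ steps apart. The net first checks that $6\mid\ell$. A round trip can then add any fixed integer multiple of $\ell/6$ to a counter, provided the result is nonnegative.

The counters $(x,y)$ are meant to hold $(X,\ell-X)$ for an *ideal value* $X\in\mathbb Q$. The net initializes them for $X=1$. It uses two gadgets, which start and end on $\vdash$.

- $\mathrm{Add}(r)$ adds $r$ to $x$ and $-r$ to $y$. The ideal value becomes $X+r$.
- $\mathrm{Mul}(\rho)$ is defined for $\rho=\mu/\nu>1$ with $\nu\in\{1,2,3\}$. The head walks right for a guessed number of steps, subtracting $\nu$ from $x$ at each step. It returns to $\vdash$, adding $\mu$ to $x$ at each step. It does the same for $y$, and then subtracts $(\rho-1)\ell$ from $y$. The ideal value becomes $\rho X$.

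Consider the *errors* $X-x$ and $\ell-X-y$, which are initially zero. $\mathrm{Add}$ preserves them. After $\mathrm{Mul}(\rho)$ the counters are at most $\rho x$ and $\rho y-(\rho-1)\ell$, so each error is at least $\rho$ times its previous value. Thus the errors are nonnegative and never decrease. If they are zero, $\nu\mid X$ and $\rho X\le\ell$, then $\mathrm{Mul}(\rho)$ can keep them zero.

We store the counters of the simulated machine as the exponents of 2 and 3 in $X$, and ignore the exponent of 5. For the counter with prime $\nu\in\{2,3\}$:

- an increment is $\mathrm{Mul}(\nu/1)$;
- a decrement of a counter guessed to be positive is $\mathrm{Mul}(5/\nu)$;
- if the counter is guessed to be zero, the net guesses $r\in[1,\nu-1]$ and executes $\mathrm{Add}(-r)$, $\mathrm{Mul}(5/\nu)$, $\mathrm{Mul}(\nu/1)$, $\mathrm{Add}(5r)$, which turns $X$ into $5X$.

If $X$ is an integer after every gadget, then all guesses about the simulated counters are correct.

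When the simulated machine halts, the net walks to $\dashv$, subtracting 1 from either $x$ or $y$ at each step, and accepts. This is possible exactly when $x+y\ge\ell$, that is, when both errors are zero. In that case they were always zero. Then $X=x$ was always an integer, and the simulation was faithful.

Conversely, a halting computation is simulated without error whenever $\ell$ is a multiple of 6 that exceeds all the ideal values. ◀

## 4 On the Semilinearity of Bounded 2-OCN Languages

Theorem 3 describes the whole set of accepted exponents. This proves the semilinearity conjecture of [2, Section 4].

▶ **Theorem 11.** *For every 2-OCN $\mathcal A$ and tuple of words $\mathbf w$, the set $\mathrm{Exp}(\mathcal A,\mathbf w)$ and the Parikh image of $L(\mathcal A)\cap\mathbf w^*$ are effectively semilinear.*

**Proof.** The first set is effectively Presburger-definable by Theorem 3. The second is its image under the linear map that sends the $i$-th unit vector to the vector of letter counts of $w_i$. ◀

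We also obtain the equivalence with sweeping machines conjectured in [2, Section 6].

▶ **Corollary 12.** *Let $a_1,\dots,a_k$ be distinct letters. For $L\subseteq a_1^*\cdots a_k^*$, the following are equivalent:*

1. *$L$ is recognized by a 2-OCN;*
2. *the Parikh image of $L$ is semilinear;*
3. *$L$ is recognized by a sweeping 2-OCN.*

*In particular, the 2-OCN languages contained in $a_1^*\cdots a_k^*$ are closed under union, intersection and difference.*

**Proof.** Theorem 11 shows that 1 implies 2. The equivalence of 2 and 3 is [2, Theorem 14], and 3 trivially implies 1. Semilinear sets are closed under Boolean operations [9]. ◀

## 5 Research Directions

**Efficiency.** We have not optimized the degree of the polynomial in Theorem 3. It would be useful to have formulas small enough for practical solvers, and to know whether membership with binary exponents is in NC.

**Closure.** Our arguments rely on the input consisting of a given number of periodic blocks. They do not address the questions of [2] on the closure of general 2-OCN languages under intersection and complement.

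## A Proof of Proposition 6

Write $\mathrm{vec}(\pi)=(\mathrm{sh}(\pi),\mathrm{eff}(\pi))$. We use the constants
$$M=3m^4,\qquad R=M+2m,\qquad B=R+2m^2,\qquad K=(2m+2)B.$$

**Plans.** A *loop* is a cycle in $\Pi_m$ with nonzero shift. A *plan* is a run from $(u,c)$ to $v$ together with a factorization
$$\alpha_0\,\beta_1^{y_1+1}\alpha_1\cdots\beta_t^{y_t+1}\alpha_t,$$
where the $\beta_i$ are loops, $\alpha_i\in\Pi_M$, $y_i\in\mathbb N$, and the *cost* $\sum_i|\alpha_i|+2m^3t$ is at most $M$. In particular $t\le2m$.

By Lemma 4, every moving $m$-flat run from $(u,c)$ to $v$ yields a plan whose final counter is no smaller. It therefore suffices to compute the largest final counter of a plan, or $-\infty$ if there is none. There are finitely many plans, because $y_i\le n$.

A *junction* is a triple $(\beta,\alpha,\beta')$ that forms a path, where $\alpha\in\Pi_M$ and each of $\beta,\beta'$ is a loop or the empty path $\varepsilon$. We apply $\mathrm{En}$ and $\mathrm{grd}$ to a junction by regarding it as the path $\beta\alpha\beta'$. There are polynomially many junctions, and each has length at most $R$. So a junction that starts at depth at least $R$ stays inside the strip.

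For a factorization as above, put $\beta_0=\beta_{t+1}=\varepsilon$ and
$$J_i=(\beta_i,\alpha_i,\beta_{i+1}),\qquad \kappa_i=\sum_{l\le i}|\alpha_l|+2m^3i.$$
Let $z_0$ be the initial pair of position and counter. For $i\ge1$, let $z_i=(p_i,c_i)$ be the pair at the start of the last iteration of $\beta_i$. Then
$$z_i=z_{i-1}+\mathrm{vec}(\beta_{i-1}\alpha_{i-1})+y_i\,\mathrm{vec}(\beta_i),\tag{1}$$
and the path ends at $z_t+\mathrm{vec}(\beta_t\alpha_t)$. Only the first and last iterations of each loop need checking, so the path is a run if and only if
$$z_i\in\mathrm{En}(J_i)\quad\text{for all }0\le i\le t.\tag{2}$$

For $1\le i\le t$ write $\mathrm{vec}(\beta_i)=(d_i,e_i)$, so that $1\le|d_i|\le m$. Let $\sigma_i=e_i/d_i$ be the slope of $\beta_i$. Call such an index $i$ *inner* if $p_i$ has depth at least $B$. The index $t$ is never inner, because $p_t$ has depth at most $m+R<B$.

**Optimal Plans.** Call a plan *optimal* if it maximizes the final counter, subject to this minimizes $t$, and subject to both minimizes the number of inner indices.

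▶ **Lemma 13.** *In an optimal plan:*

1. *$y_i\ge2m^2$ for all $1\le i\le t$;*
2. *every inner index $i$ satisfies $\sigma_i\ne0$, $\ \sigma_{i+1}/\sigma_i>1$, and $c_i<\mathrm{grd}(J_i)+m|e_i|$.*

**Proof.** If $y_i<2m^2$, then $|\beta_i^{y_i+1}|\le2m^3$. Replace $\alpha_{i-1}\beta_i^{y_i+1}\alpha_i$ by a dominating member of $\Pi_M$. This lowers $t$ without raising the cost or lowering the final counter, a contradiction. This proves item 1, using only the first two optimality criteria.

Let $i$ be inner, so $i<t$. For $\theta=\pm d_id_{i+1}$, consider the *exchange*
$$y_i\leftarrow y_i+\theta/d_i,\qquad y_{i+1}\leftarrow y_{i+1}-\theta/d_{i+1}.$$
Both exponents change by at most $m$, so they stay nonnegative by item 1. The point $z_i$ moves by $(\theta,\theta\sigma_i)$. All later points, including the endpoint, move by $(0,\theta(\sigma_i-\sigma_{i+1}))$. The new position $p_i+\theta$ has depth at least $B-m^2\ge R$, so all position constraints in (2) still hold.

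Suppose $\sigma_i=\sigma_{i+1}$, and choose the sign of $\theta$ so that $\theta\sigma_i\ge0$. The exchange gives a plan with the same final counter and the same $t$, and item 1 holds for it as well. We can thus repeat the exchange until $i$ is no longer inner. No other $z_l$ changes, so this contradicts the third optimality criterion.

Hence $\sigma_i\ne\sigma_{i+1}$. Choose the sign so that $\theta(\sigma_i-\sigma_{i+1})>0$. The exchange raises all later counters, including the final one, so it cannot produce a plan. The only constraint that can fail is the guard of $J_i$. Therefore
$$c_i+\theta\sigma_i<\mathrm{grd}(J_i)\le c_i.$$
It follows that $\theta\sigma_{i+1}<\theta\sigma_i<0$, which gives the claims about slopes. The bound on $c_i$ follows from $|\theta\sigma_i|=|d_{i+1}e_i|\le m|e_i|$. ◀

**The Dynamic Program.** A point $(p,b)$ is *critical* for a junction $J=(\beta,\alpha,\beta')$ if it lies in $\mathrm{En}(J)$ and
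$$p\text{ has depth less than }B\qquad\text{or}\qquad b<\mathrm{grd}(J)+m\,|\mathrm{eff}(\beta)|.$$
By Lemma 13, in an optimal plan $z_i$ is critical for $J_i$ whenever $i\ge1$.

For $\kappa=0,\dots,M$ and every junction $J=(\beta,\alpha,\beta')$, we compute a set $X(J,\kappa)$ of *candidates* and a subset $Y(J,\kappa)$ of *retained* candidates. Sets with negative $\kappa$ are empty.

- *Initialization.* Let $\beta=\varepsilon$. Put $X(J,\kappa)=\{z_0\}$ if $J$ starts in the state of $u$, $\kappa=|\alpha|$ and $z_0\in\mathrm{En}(J)$. Otherwise $X(J,\kappa)$ is empty.
- *Extension.* Let $\beta\neq\varepsilon$. Then $X(J,\kappa)$ consists of all points critical for $J$ that have the form
$$z+\mathrm{vec}(\tilde\beta\tilde\alpha)+y\,\mathrm{vec}(\beta),$$
where $y\in\mathbb N$, $\tilde J=(\tilde\beta,\tilde\alpha,\beta)$ is a junction, and $z\in Y(\tilde J,\kappa-|\alpha|-2m^3)$.
- *Pruning.* A candidate $(p,b)\in X(J,\kappa)$ is retained if it meets two conditions. First, $b$ is the largest counter at position $p$ in $X(J,\kappa)$. Second, for some $d\in[1,m]$, the position $p$ is among the $K$ smallest or the $K$ largest distinct positions in $X(J,\kappa)$ that are congruent to $p$ modulo $d$.
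- *Output.* Consider all points $z+\mathrm{vec}(\beta\alpha)$, where $z\in Y((\beta,\alpha,\varepsilon),\kappa)$ for some $\kappa$ and $\alpha$ ends in the state of $v$. Return the largest counter among those at the position of $v$, or $-\infty$ if there is none.

This is a polynomial Presburger algorithm. The junctions and their guards, spans and vectors are computed on the tape. Every set $Y(J,\kappa)$ has at most $2Km^2$ elements. In the extension step we must list the critical points on a ray $(p^*,c^*)+y(d,e)$, where $d\ne0$ and $e$ are constants on the tape. Every such $y$ is within distance $B$ of one of
$$\left\lfloor\frac{-p^*}{d}\right\rfloor,\qquad\left\lfloor\frac{n-p^*}{d}\right\rfloor,\qquad\left\lfloor\frac{\mathrm{grd}(J)-c^*}{e}\right\rfloor,$$
where the last is omitted if $e=0$. We test all these values of $y$. Pruning needs only comparisons and remainders modulo constants.

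By induction, every $z'\in X(J,\kappa)$ is the last point of a sequence that starts at $z_0$, satisfies (1) and (2), and has last junction $J$ and cost $\kappa$. Hence a finite output is the final counter of a plan.

The same observation allows *splicing*. Take a plan, a candidate $z_i'\in X(J_i,\kappa_i)$, and exponents $y_l'\in\mathbb N$ for $l>i$. Define $z_l'$ for $l>i$ by (1). If these points satisfy (2) and the final position is unchanged, then prepending the sequence that leads to $z'_i$ gives another plan of the same cost.

It remains to show that pruning does not lose the optimum.

▶ **Lemma 14.** *In an optimal plan, $z_i\in Y(J_i,\kappa_i)$ for all $0\le i\le t$.*

**Proof.** We use induction on $i$. The case $i=0$ is immediate. For $i\ge1$, the induction hypothesis, (1) and criticality give $z_i\in X(J_i,\kappa_i)$. No candidate at position $p_i$ has a larger counter, since splicing it in would improve the plan.

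Suppose that $z_i$ is not retained. Then, for every $d\in[1,m]$, there are at least $K$ candidate positions congruent to $p_i$ modulo $d$ on each side of $p_i$. In particular
$$K\le p_i\le n-K,\tag{3}$$
so $i$ is inner. Let $j$ be the first index after $i$ that is not inner. By Lemma 13, the slopes $\sigma_i,\dots,\sigma_j$ have a common sign and increasing absolute values. Reflecting the strip negates all slopes and exchanges the two sides of $p_i$, so we may assume
$$0<\sigma_i<\sigma_{i+1}<\dots<\sigma_j.$$
We will construct a plan with a larger final counter.

*Choosing a candidate.* Among the candidate positions below $p_i$ that are congruent to it modulo $|d_j|$, take the $((2m+1)B+1)$-th smallest. Let $z_i'=(p_i',c_i')$ be a candidate at that position, and let $D_i=p_i-p_i'$ be its *lag*. Then
$$p_i'\ge(2m+1)B,\qquad D_i\ge B\ge2m^2,\qquad d_j\mid D_i.$$
Since $z_i'\in\mathrm{En}(J_i)$, Lemma 13 gives
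$$c_i'\ge\mathrm{grd}(J_i)>c_i-m|e_i|\ge c_i-m^2\sigma_i.\tag{4}$$

*Catching up.* For $l=i+1,\dots,j$ we remove an amount $\delta_l\ge0$ from the lag, and set
$$D_l=D_{l-1}-\delta_l,\qquad y_l'=y_l+\delta_l/d_l.$$
For $l<j$, let $\delta_l$ be the largest multiple of $|d_ld_j|$ such that $\delta_l\le D_{l-1}$ and, if $d_l<0$, also $\delta_l\le y_l|d_l|$. Let $\delta_j=D_{j-1}$, so that $D_j=0$. All later exponents are unchanged. For $i\le l\le j$, the points $z_l'=(p_l',c_l')$ defined by (1) satisfy
$$p_l'=p_l-D_l,\qquad c_l'-c_l=c_i'-c_i+\sum_{r=i+1}^{l}\delta_r\sigma_r.\tag{5}$$
After index $j$, positions are unchanged and counters are shifted by $c_j'-c_j$.

We need the following claim:
$$\text{if } i\le l<j \text{ and } D_l\ge m^2,\text{ then } d_{i+1},\dots,d_l<0 \text{ and } p_l'\ge2B.\tag{6}$$
Indeed, for $i<r\le l$ we have $D_r\ge D_l\ge|d_rd_j|$. So the bound $\delta_r\le D_{r-1}$ did not prevent choosing a larger multiple. Hence $d_r<0$ and $y_r'|d_r|=y_r|d_r|-\delta_r<m^2$. By (1), $p_r'\ge p_{r-1}'-R-m^2\ge p'_{r-1}-B$. As $l-i\le2m-1$, we obtain $p_l'\ge2B$.

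*The exponents are natural numbers.* For $l<j$ this holds by construction. All lags are multiples of $d_j$, so $y_j'$ is an integer. It is nonnegative if $d_j>0$. It is also nonnegative if $D_{j-1}<m^2$, because $y_j\ge2m^2$.

In the remaining case, (6) shows that $d_{i+1},\dots,d_j$ are all negative. By (1) and (3),
$$p_j\le p_i+2mR\le n-2B.$$
Since $j$ is not inner, this forces $p_j<B$. Now (1), (6) and $p_j'=p_j$ give
$$y_j'|d_j|=p_{j-1}'+\mathrm{sh}(\beta_{j-1}\alpha_{j-1})-p_j\ge2B-R-B>0.$$

*The positions are admissible.* Only the indices $i<l<j$ need checking, and they are inner. We have $p_l'\le p_l\le n-B$. If $D_l<m^2$, then $p_l'>B-m^2\ge R$. Otherwise $p_l'\ge2B$ by (6). In both cases $p_l'$ has depth at least $R$.

*The counters increase.* We have $\delta_{i+1}\ge m^2$. If $i+1=j$, this holds because $\delta_j=D_i$. Otherwise, each upper bound in the definition of $\delta_{i+1}$ is at least $2m^2$, while $|d_{i+1}d_j|\le m^2$. By (4) and (5), for $i<l\le j$,
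$$c_l'-c_l>m^2(\sigma_{i+1}-\sigma_i)>0.$$
All counters after index $j$, including the final one, therefore increase too.

Thus (2) holds, and splicing gives a plan with a strictly larger final counter. This contradicts optimality. ◀

If a plan exists, Lemma 14 with $i=t$ shows that the output is the largest final counter of a plan. Otherwise the output is $-\infty$. This proves Proposition 6. ◀

## B Proof of Lemma 2

Let $T\ge|I|$ be a polynomial bound on the number of steps. We may assume that all register names are at most $T$ and all constants have at most $T$ bits. Each instruction increases the maximal bit length of a register by $O(T)$. Direct simulation therefore takes polynomial time, which proves item 1.

For item 2, fix $I$. The tape computation depends on the registers only through the outcomes of tests. Introduce a bit $b_s$ for the outcome of the test at step $s$, if there is one. The standard simulation of Turing machines by circuits gives, in polynomial time, a Boolean circuit with inputs $b_1,\dots,b_T$. It outputs the verdict and, for each step, the instruction issued, its register names, and the sign and bits of its constant. Encode this circuit with variables ranging over $\{0,1\}$.

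Add an integer variable for the value of each register after each step, initialized with $\mathbf n$ in the input registers and 0 elsewhere. For each step, kind of instruction and choice of register names, add an implication stating that, if this instruction is issued, the registers change accordingly. Registers that are not assigned keep their values. Three cases need comment.

- A product $a\cdot r$ is expressed as $\pm\sum_j u_j$, where $u_j=2^jr$ if bit $j$ of $|a|$ is set and $u_j=0$ otherwise.
- The equation $r=\lfloor r'/a\rfloor$ is expressed as $ar\le r'<ar+a$ if $a>0$, and as $ar\ge r'>ar+a$ if $a<0$.
- A test $r\le r'$ at step $s$ is expressed as $b_s=1\leftrightarrow r\le r'$.

All these conditions are Boolean combinations of linear inequalities, of polynomial total size. The actual computation on $\mathbf n$ provides a solution. Conversely, by induction on the step, every solution describes that computation. Requiring the verdict to be "accept" or "reject", and existentially quantifying all variables other than $\mathbf n$, gives the two formulas. ◀
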